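\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Cm}{C^*_{\max}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The lifting property of maximal $C^*$-covers]{A spectral radius formula for non-commuting families and the lifting property of maximal $C^*$-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $B$ be a unital $C^*$-algebra, $I$ a closed ideal and $a_1,\dots,a_n$ matrices over $B$, with images $\dot a_j$ modulo $I$. We extend a formula of Loring and Shulman to
$$\max\Big\{\inf_s\max_j\|sa_js^{-1}\|,\ \max_j\|\dot a_j\|\Big\}=\inf_{e\in I}\max_j\|(1+e)a_j(1+e)^{-1}\|.$$

With its help we prove that the universal $C^*$-algebra of finitely many contractions subject to an arbitrary set of homogeneous polynomial equations has the lifting property. In particular this holds for two commuting families of contractions, although the local lifting property fails for two commuting families of unitaries.

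We also compare the homomorphism local lifting property of an operator algebra, due to Blecher and Duncan, with the local lifting property of its maximal $C^*$-cover. They are equivalent for graded algebras of finite type and for finite-dimensional algebras, but not in general.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a unital $C^*$-algebra and $I$ a closed ideal. We write $\dot a$ for the image of $a$ in $B/I$ and $r(a)$ for the spectral radius. Loring and Shulman \cite{LS} proved that
$$\max\{r(a),\|\dot a\|\}=\inf_{e\in I}\|(1+e)a(1+e)^{-1}\|.$$
Thus the norm of a lift can be corrected by a similarity which is trivial modulo $I$. Such a correction preserves every polynomial equation satisfied by the lift. We extend the formula to non-commuting families of matrices (Theorem \ref{formula}) and use it to lift systems of equations.

A unital $C^*$-algebra has the \emph{lifting property} (LP) if every unital completely positive (u.c.p.) map from it to a quotient $B/I$ has a u.c.p.\ lift. It has the \emph{local lifting property} (LLP) if such lifts exist on each finite-dimensional operator subsystem \cite{K93}. Consider the relations
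\begin{equation}\label{R}
\|x_i\|\le1\ \ (1\le i\le d),\qquad f(x)=0\ \ (f\in\mathcal E),\qquad \|p(x)\|\le 1\ \ (p\in\mathcal P).
\end{equation}
Here $\mathcal E$ is any set of homogeneous non-commutative polynomials of positive degree. The set $\mathcal P$ consists of square matrix polynomials, each homogeneous of positive degree, with finitely many of each degree. Adjoints do not occur. The first question we consider is this:

\medskip
{\it does the universal unital $C^*$-algebra of the relations \eqref{R} have the LP?}
\medskip

Such an algebra is the maximal $C^*$-cover $\Cm(\A)$ of a non-selfadjoint operator algebra $\A$. Following Blecher and Duncan \cite{BD}, one says that $\A$ has the \emph{homomorphism local lifting property} (HLLP) if every unital completely contractive homomorphism $\A\to B/I$ has a completely contractive linear lift on each finite-dimensional subspace. This is necessary for $\Cm(\A)$ to have the LLP. The second question is whether it is sufficient.

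To our knowledge both questions were open, even for the bidisc algebra, that is, for two commuting contractions. The closest earlier results are the following.

\medskip
1) Finite systems of homogeneous norm inequalities, without equations, give projective $C^*$-algebras \cite{LSsoft}. One may add equations $x_i^{N_i}=0$ \cite{Sh,LSnil}. Projectivity is lost for the equation $xy=yx$ \cite{Choi}.

2) The universal $C^*$-algebra of an algebraic contraction has the LLP \cite{Co}. The soft tori, in which commutation is relaxed to an inequality, have the LP \cite{ES}.

3) The universal $C^*$-algebra of an operator space has the LLP exactly when the space has the corresponding lifting property \cite{Oz01}. This is the second question for algebras without equations.

4) $\Cm(\A)$ is residually finite-dimensional if $\A$ is finite-dimensional \cite{CR}, and for many graded algebras \cite{CD}.

5) On the negative side, Ioana \cite{Io} and Roydor \cite{Ro} have recently shown that $C^*(\mathbb F_2\times\mathbb F_2)$ fails the LLP.
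\medskip

We answer the first question affirmatively (Theorem \ref{relations}). So the answer in 5) is reversed when the unitaries are replaced by contractions. For graded algebras of finite type we show that the HLLP of $\A$, the LLP of $\Cm(\A)$ and the LP of $\Cm(\A)$ are equivalent, and we characterize them by a finiteness condition (Theorem \ref{criterion}).

In Section 4 we complete the answer to the second question. It is positive for all finite-dimensional algebras (Theorem \ref{fd}), and, as a consequence of 5), negative in general (Theorem \ref{counter}).

\section{A formula for non-commuting families}

An element $s\in B$ acts on $M_k(B)$ as $1_k\otimes s$. For square matrices $a_1,\dots,a_n$ over $B$, possibly of different sizes, put
$$\hat r(a_1,\dots,a_n)=\inf_s\max_j\|sa_js^{-1}\|,$$
where $s$ runs over the invertible elements of $B$.

\begin{theorem}\label{formula}
For every closed ideal $I$ of $B$,
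$$\max\{\hat r(a_1,\dots,a_n),\|\dot a_1\|,\dots,\|\dot a_n\|\}=\inf\max_j\|(1+e)a_j(1+e)^{-1}\|,$$
where the infimum is over those $e\in I$ for which $1+e$ is invertible.
\end{theorem}

The main step is a lemma.

\begin{lemma}\label{patch}
Suppose that $\|\dot a_j\|\le1$ and $\|sa_js^{-1}\|\le1$ for all $j$ and some invertible $s\in B$. Then for every $\epsilon>0$ there is an invertible $y\in 1+I$ with $\|ya_jy^{-1}\|\le1+\epsilon$ for all $j$.
\end{lemma}

\begin{proof}
Let $g=s^*s$ and choose $0<c\le1$ with $g\ge c$. Then $a_j^*ga_j\le g$. Let $(u_\lambda)$ be an approximate unit of $I$, $0\le u_\lambda\le1$, which is quasicentral in $B$ \cite{AP,Ar}. Put
$$z_\lambda=(1-u_\lambda)+u_\lambda^{1/2}gu_\lambda^{1/2}.$$
Then $z_\lambda\ge c$ and $z_\lambda\in1+I$. Both $u_\lambda^{1/2}$ and $(1-u_\lambda)^{1/2}$ asymptotically commute with $B$. Hence, in norm,
\begin{multline*}
z_\lambda-a_j^*z_\lambda a_j=(1-u_\lambda)^{1/2}(1-a_j^*a_j)(1-u_\lambda)^{1/2}\\+u_\lambda^{1/2}(g-a_j^*ga_j)u_\lambda^{1/2}+o(1).
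\end{multline*}
The second term is positive. The negative part of $1-a_j^*a_j$ has entries in $I$, so its contribution to the first term tends to $0$. Therefore $a_j^*z_\lambda a_j\le z_\lambda+c\epsilon\le(1+\epsilon)z_\lambda$ for some $\lambda$ and all $j$. For $y=z_\lambda^{1/2}$ we get
$$\|ya_jy^{-1}\|^2=\|y^{-1}a_j^*z_\lambda a_jy^{-1}\|\le1+\epsilon.\qedhere$$
\end{proof}

\noindent{\it Proof of Theorem \ref{formula}.}
The left-hand side clearly does not exceed the right-hand side. For the converse, take any $\delta$ larger than the left-hand side and apply Lemma \ref{patch} to the matrices $a_j/\delta$. \qed

\begin{remark}
For a single element $a\in B$ one has $\hat r(a)=r(a)$ \cite{MW}, and Theorem \ref{formula} becomes the formula of \cite{LS}. The idea of finding the similarity as the square root of a solution $z\in1+I$ of the inequalities $a_j^*za_j\le z$ is taken from \cite{LS}. There $z$ is the sum of a series, which requires the $a_j$ to commute.
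\end{remark}

\section{The lifting property}

Operator algebras and their homomorphisms are unital, and homomorphisms are applied to matrices entrywise. A \emph{representation} of $\A$ is a completely contractive homomorphism into a unital $C^*$-algebra. The algebra $C=\Cm(\A)$ is generated by $\A$, and every representation extends to a $*$-homomorphism of $C$, which we denote by the same letter.

We use two standard results. A completely positive contraction $C\to B/I$ will be called \emph{liftable} if it lifts to a completely positive contraction. A liftable unital map has a u.c.p.\ lift.

\medskip
(A) If $C$ is separable, the liftable maps form a point-norm closed set (Arveson \cite{Ar}; see \cite[Appendix C]{BO}).

(K) The full $C^*$-algebra of a countable free group has the LP (Kirchberg; see \cite[Chapter 13]{BO}).
\medskip

We also use a simple observation. Let $\pi:\A\to D$ and $\pi_t:\A\to M_{m_t}(D)$ be representations and let $V_t\in M_{m_t,1}(D)$ be isometries. The elements $c\in C$ such that
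\begin{equation}\label{int}
\|\pi_t(c)V_t-V_t\pi(c)\|\to0
\end{equation}
form a closed subalgebra. So if \eqref{int} holds for the elements of a dense subset of $\A$ and for their adjoints, then it holds on $C$.

The next lemma combines Theorem \ref{formula} with two familiar devices from the theory of similarity orbits \cite{He}: Rota's use of a model operator \cite{Rota}, and the degeneration of a triangular matrix to its diagonal.

\begin{lemma}\label{model}
Let $\A$ be any operator algebra and $\pi:\A\to B/I$ a representation with finite-dimensional range. There are $m\in\mathbb N$, an isometry $V\in M_{m,1}(B/I)$ and representations $\pi_t:\A\to M_m(B/I)$, $t>0$, with the following properties.

{\rm(a)} $\|\pi_t(c)V-V\pi(c)\|\to0$ as $t\to0$, for every $c\in C$.

{\rm(b)} Let $t>0$ and let $\F$ be a finite set of square matrices over $\A$ of norm less than $1$. Then $\pi_t$ lifts to a homomorphism $\rho:\A\to M_m(B)$ which vanishes on $\ker\pi$ and satisfies $\|\rho(a)\|\le1$ for $a\in\F$.
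\end{lemma}

\begin{proof}
Represent $B/I$ faithfully on a Hilbert space. As $\pi(\A)$ is finite-dimensional, some finite multiple of $\pi$ has a vector $\eta$ which is annihilated only by $\ker\pi$. Restricting this multiple to the orbit of $\eta$ gives a representation $\sigma:\A\to M_m(\mathbb C)$ with
$$\sigma(\A)\eta=\mathbb C^m,\qquad \sigma(a)\eta=0\iff\pi(a)=0,\qquad \sigma(\ker\pi)=0.$$
We regard $\sigma$ also as a representation in $M_m(B)$ and in $M_m(B/I)$.

The linear map $\sigma(a)\eta\mapsto\pi(a)$ from $\mathbb C^m$ to $B/I$ is well defined. It is given by a row $X\in M_{1,m}(B/I)$, and
\begin{equation}\label{X}
X\sigma(a)=\pi(a)X,\qquad X\eta=1.
\end{equation}
Since $1=X\eta\eta^*X^*\le\|\eta\|^2XX^*$, the element $XX^*$ is invertible. Put
$$V=X^*(XX^*)^{-1/2},\qquad g_t=t+X^*X,\qquad \pi_t(a)=g_t^{1/2}\sigma(a)g_t^{-1/2}.$$
If $a$ is a matrix over $\A$ with $\|a\|\le1$, then by \eqref{X}
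$$\sigma(a)^*g_t\sigma(a)=t\,\sigma(a)^*\sigma(a)+X^*\pi(a)^*\pi(a)X\le g_t.$$
So $\pi_t$ is a representation.

(a) Let $V_t=g_t^{-1/2}X^*=X^*(t+XX^*)^{-1/2}$. As $t\to0$ we have $V_t\to V$ and $g_t^{1/2}\to(X^*X)^{1/2}=VX$ in norm. For $a\in\A$, \eqref{X} gives $V_t^*\pi_t(a)=\pi(a)V_t^*$, and
\begin{align*}
\pi_t(a)V_t&=g_t^{1/2}\sigma(a)X^*(t+XX^*)^{-1}\\&\longrightarrow VX\sigma(a)X^*(XX^*)^{-1}=V\pi(a).
\end{align*}
Thus (a) holds for $c=a^*$ and for $c=a$, and hence on $C$.

(b) Lift $X$ to a row $Y$ over $B$ and put $s=(t+Y^*Y)^{1/2}$. The homomorphism $\rho_0=s\sigma(\cdot)s^{-1}$ lifts $\pi_t$ and vanishes on $\ker\pi$. Both $s^{-1}\rho_0(\cdot)s=\sigma$ and $\dot\rho_0=\pi_t$ are completely contractive. So for the family $\{\rho_0(a):a\in\F\}$ and the ideal $M_m(I)$ of $M_m(B)$, the left-hand side in Theorem \ref{formula} is less than $1$. Hence $\rho=(1+e)\rho_0(\cdot)(1+e)^{-1}$ has the required properties for a suitable $e\in M_m(I)$.
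\end{proof}

Let $\gamma$ be a point-norm continuous action of $\mathbb T$ on $\A$ by completely isometric automorphisms. Write $a_k=\int\bar z^k\gamma_z(a)\,dz$, with normalized Haar measure, and $\A_k=\{a_k:a\in\A\}$. We call $\A$ \emph{graded of finite type} if
$$\A_k=0\ \ (k<0),\qquad\A_0=\mathbb C1,\qquad\dim\A_k<\infty\ \ (k>0).$$
By Fej\'er's theorem the $\A_k$ span a dense subalgebra, so $C$ is separable. Also $(ab)_k=\sum_{i+j=k}a_ib_j$, so
$$J_n=\{a\in\A:\ a_0=\dots=a_n=0\}$$
is a closed ideal of finite codimension. For $0<r<1$ put $\gamma_r(a)=\sum r^ka_k$. This endomorphism is completely contractive, being an average of the $\gamma_z$ against the Poisson kernel. It extends to $C$, and $\gamma_r(c)\to c$ for every $c\in C$ as $r\to1$.

The following truncation is of the kind used in \cite{CD} to prove residual finite-dimensionality.

\begin{lemma}\label{trunc}
Let $\A$ be graded of finite type and $\pi:\A\to D$ a representation. There are representations $\pi^{(n)}:\A\to M_{n+1}(D)$ vanishing on $J_n$, and scalar unit columns $v_n$, such that $\|\pi^{(n)}(c)v_n-v_n\pi(c)\|\to0$ for all $c\in C$.
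\end{lemma}

\begin{proof}
Let $S$ be the nilpotent shift on $\mathbb C^{n+1}$ and put
$$\pi^{(n)}(a)=\sum_{k=0}^nS^k\otimes\pi(a_k),\qquad v_n=(n+1)^{-1/2}(1,\dots,1)^T.$$
Then $\pi^{(n)}$ is a homomorphism vanishing on $J_n$. If $D\subset B(H)$, then $\pi^{(n)}(a)$ is the compression to $H\oplus zH\oplus\dots\oplus z^nH$ of multiplication by $\pi(\gamma_z(a))$ on $L^2(\mathbb T,H)$. So $\pi^{(n)}$ is completely contractive. For $k\le n$,
$$\|S^kv_n-v_n\|=\|S^{*k}v_n-v_n\|=\sqrt{k/(n+1)}.$$
This gives the assertion for elements of $\A_k$ and their adjoints, and hence on $C$.
\end{proof}

Lemma \ref{model} controls only finitely many norms. We therefore introduce the following condition on a graded algebra of finite type.

\medskip
\noindent{\bf(F)} {\it For all $n\in\mathbb N$ and $0<r<1$ there is a finite set $\F$ of square matrices over $\A$, of norm less than $1$, with this property: if a homomorphism $\rho$ from $\A$ to a unital $C^*$-algebra vanishes on $J_n$, and $\|\rho(a)\|\le1$ for $a\in\F$, then $\rho\circ\gamma_r$ is completely contractive.}

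\begin{theorem}\label{main}
Let $\A$ be graded of finite type and satisfy {\rm(F)}. Let $\pi:\A\to B/I$ be a representation, $G\subset C$ a finite set and $\epsilon>0$. Then there are $m\in\mathbb N$, a representation $\rho:\A\to M_m(B)$ and an isometry $W\in M_{m,1}(B/I)$ such that
$$\|\dot\rho(c)W-W\pi(c)\|<\epsilon\qquad(c\in G).$$
Moreover, $C=\Cm(\A)$ has the LP.
\end{theorem}

\begin{proof}
By Lemma \ref{trunc} there is $n$ with $\|\pi^{(n)}(c)v_n-v_n\pi(c)\|<\epsilon/3$ on $G$. Apply Lemma \ref{model} to $\pi^{(n)}$, with $M_{n+1}(B)$ in place of $B$. Choose first $t$ and then $r$ so that, for $c\in G$,
$$\|\pi_t(c)V-V\pi^{(n)}(c)\|<\epsilon/3,\qquad\|\gamma_r(c)-c\|<\epsilon/3.$$
Let $\F$ be given by (F) for these $n$ and $r$, and let $\rho_1$ be the lift of $\pi_t$ given by Lemma \ref{model}(b). It vanishes on $J_n$. So $\rho=\rho_1\circ\gamma_r$ is a representation, and $\dot\rho=\pi_t\circ\gamma_r$. The first assertion follows with $W=Vv_n$.

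Lift $W$ to a contractive column $\widetilde W$ over $B$. Then $\widetilde W^*\rho(\cdot)\widetilde W$ lifts a map which is within $\epsilon$ of $\pi$ on $G$. By (A), every unital $*$-homomorphism $C\to B/I$ is liftable. In particular, a unital surjection $q:C^*(\mathbb F_\infty)\to C$ has a u.c.p.\ section $\theta$. If $\phi$ is any u.c.p.\ map from $C$ to a quotient, then $\phi\circ q$ has a u.c.p.\ lift $\psi$ by (K), and $\psi\circ\theta$ lifts $\phi$.
\end{proof}

\begin{theorem}\label{relations}
The universal unital $C^*$-algebra of any system \eqref{R} has the LP.
\end{theorem}

\begin{proof}
Call this algebra $C$, and let $\A$ be the closed subalgebra generated by $1,x_1,\dots,x_d$. A representation of $\A$ takes $x$ to a solution of \eqref{R}, so $C=\Cm(\A)$. The action $\gamma_z(x_i)=zx_i$ makes $\A$ graded of finite type, with $\A_k$ spanned by the words of length $k$.

To check (F), assume that the polynomials $x_i$ belong to $\mathcal P$ and put
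$$\F=\{r\,p(x):\ p\in\mathcal P,\ \deg p\le n\}.$$
Let $\rho$ vanish on $J_n$ and satisfy $\|\rho(a)\|\le1$ for $a\in\F$. Put $y_i=r\rho(x_i)$. By homogeneity $f(y)=0$ for $f\in\mathcal E$, and $p(y)=r^{\deg p}\rho(p(x))$ for $p\in\mathcal P$. The last matrix is a contraction if $\deg p\le n$, and is zero otherwise. So $y$ solves \eqref{R} and defines a representation of $\A$. It agrees with the continuous map $\rho\circ\gamma_r$ on polynomials, hence everywhere. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Special cases}

\begin{cor}
The universal unital $C^*$-algebras of the following systems have the LP:

{\rm1)} $d$ commuting contractions, for any $d$;

{\rm2)} contractions $x_1,\dots,x_d,y_1,\dots,y_d$ with $x_iy_j=y_jx_i$ for all $i,j$;

{\rm3)} a row contraction $(x_1,\dots,x_d)$ annihilating a given proper homogeneous ideal of the free algebra;

{\rm4)} contractive representations of a finitely generated monoid with length-preserving relations, for example an Artin monoid.
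\end{cor}

Each of these is of the form \eqref{R}; in 3) one pads the row with zeros. By And\^o's theorem \cite{An}, case 1) with $d=2$ says that $\Cm(A(\mathbb D^2))$ has the LP.

Theorem \ref{main} also shows that approximate solutions are almost reducing corners of exact ones, with a uniform bound on the size.

\begin{cor}
Let $\mathcal E$ and $\mathcal P$ be finite. For every $\epsilon>0$ there is $k\in\mathbb N$ with the following property. Let $a=(a_1,\dots,a_d)$ be contractions in a unital $C^*$-algebra $B$ with $\|f(a)\|\le1/k$ for $f\in\mathcal E$ and $\|p(a)\|\le1+1/k$ for $p\in\mathcal P$. Then for some $m\le k$ there are a solution $b$ of \eqref{R} in $M_m(B)$ and an isometry $W\in M_{m,1}(B)$ such that
$$\|b_iW-Wa_i\|<\epsilon,\qquad\|b_i^*W-Wa_i^*\|<\epsilon\qquad(1\le i\le d).$$
\end{cor}

\begin{proof}
Otherwise, for each $k$ choose a counterexample $a^{(k)}$ in an algebra $B_k$. These tuples define a solution of \eqref{R} in $\prod B_k/\bigoplus B_k$. Theorem \ref{main}, with $G=\{x_i,x_i^*\}$, gives one $m$, solutions $b^{(k)}$ in $M_m(B_k)$, and an isometry $W$ over the quotient. If $(W_k)$ lifts $W$, then $W_k^*W_k\to1$. For large $k$ the isometries $W_k(W_k^*W_k)^{-1/2}$ satisfy the required inequalities, a contradiction.
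\end{proof}

\subsection{The condition (F)}

We now show that (F) is also necessary.

\begin{theorem}\label{criterion}
For a graded operator algebra $\A$ of finite type the following are equivalent:

{\rm(i)} $\Cm(\A)$ has the LP;

{\rm(ii)} $\Cm(\A)$ has the LLP;

{\rm(iii)} $\A$ has the HLLP;

{\rm(iv)} $\A$ satisfies {\rm(F)}.
\end{theorem}

The proof uses two lemmas.

\begin{lemma}\label{finite}
Let $\A$ be a separable operator algebra with the HLLP, $J$ a closed ideal of finite codimension, $E\subset\A$ a finite-dimensional subspace and $\delta>0$. There is a finite set $\F$ of square matrices over $\A$, of norm less than $1$, such that every homomorphism $\rho$ into a unital $C^*$-algebra which vanishes on $J$ and satisfies $\|\rho(a)\|\le1$ on $\F$ has $\|\rho|_E\|_{cb}\le1+\delta$.
\end{lemma}

\begin{proof}
Choose finite sets $\F_1\subset\F_2\subset\dots$ of matrices of norm less than $1$ whose union is dense in the unit ball of every $M_l(\A)$. Arrange that the $1\times1$ matrices in $\F_1$ span $\A$ modulo $J$. Suppose that for each $k$ some $\rho_k:\A\to B_k$ violates the assertion for $\F_k$.

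By the choice of $\F_1$ the maps $\rho_k$ are uniformly bounded. They define a homomorphism $\A\to\prod B_k/\bigoplus B_k$, which is completely contractive by density. The HLLP provides complete contractions $\phi_k:E\to B_k$ with $\|\phi_k(a)-\rho_k(a)\|\to0$ for $a\in E$. Since $E$ is finite-dimensional, $\|\phi_k-\rho_k|_E\|_{cb}\to0$. This contradicts $\|\rho_k|_E\|_{cb}>1+\delta$.
\end{proof}

The second lemma is a version of the inequalities of Harnack and Carath\'eodory.

\begin{lemma}\label{harnack}
Let $\A$ be graded of finite type, $n\in\mathbb N$ and $0<r<1$. There are $N\in\mathbb N$ and $\delta>0$ with the following property. If a homomorphism $\rho$ vanishes on $J_n$, and its restriction to $\A_0+\dots+\A_N$ has cb-norm at most $1+\delta$, then $\rho\circ\gamma_r$ is completely contractive.
\end{lemma}

\begin{proof}
Put $\beta=\frac{1-r}{2(1+r)}$ and $M=\frac2{1-r}$. The Poisson kernel is at least $2\beta$, so we can choose $N\ge n$ with
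$$P(z):=\sum_{|k|\le N}r^{|k|}z^k\ge\beta\qquad(z\in\mathbb T).$$
Choose $\delta>0$ with $(1+\delta)^2(1-\beta^2/M^2)\le1$, and write $\psi=\rho\circ\gamma_r$. Real parts of elements of $M_l(\A)$ are taken in $M_l(C)$, on which the $\gamma_z$ act as $*$-automorphisms. We claim that
\begin{equation}\label{pos}
a\in M_l(\A),\ \re a\ge0\quad\Longrightarrow\quad\re\psi(a)\ge0.
\end{equation}

Assume first that $a_0=1$. The function $\re\gamma_z(a)$ is positive and has integral $1$. For $k\ge1$ we have $a_k=2\int\bar z^k\re\gamma_z(a)\,dz$, whence $\|a_k\|\le2$. Put
$$b=\sum_{k=0}^Nr^ka_k=\int P(z)\gamma_z(a)\,dz.$$
Then $\|b\|\le M$, $\re b\ge\beta$ and $\rho(b)=\psi(a)$. For $t=\beta/M^2$,
$$\|1-tb\|^2\le1-2t\beta+t^2M^2=1-\beta^2/M^2.$$
Hence $\|1-t\psi(a)\|\le1$, and so $\re\psi(a)\ge0$.

In general $a_0$ is a scalar matrix with $\re a_0\ge0$. For $\epsilon>0$ put $h=\re a_0+\epsilon$ and apply the previous case to
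$$h^{-1/2}(a+\epsilon-i\operatorname{Im}a_0)h^{-1/2}.$$
We obtain $\re\psi(a)\ge-\epsilon$, which proves \eqref{pos}.

Finally, $\|c\|\le1$ if and only if $\re\left(\begin{smallmatrix}1&2c\\0&1\end{smallmatrix}\right)\ge0$. So \eqref{pos} shows that $\psi$ is completely contractive.
\end{proof}

\noindent{\it Proof of Theorem \ref{criterion}.}
The implication (i)$\Rightarrow$(ii) is trivial. For (ii)$\Rightarrow$(iii), extend the given representation to $C$ and lift it on a finite-dimensional operator system containing the given subspace. For (iii)$\Rightarrow$(iv), take $N$ and $\delta$ from Lemma \ref{harnack} and apply Lemma \ref{finite} with $J=J_n$ and $E=\A_0+\dots+\A_N$. The implication (iv)$\Rightarrow$(i) is Theorem \ref{main}. \qed

\begin{remark}
Condition {\rm(F)} is not automatic. If $\phi:\A_1\to B/I$ is a complete contraction, then
$$a\mapsto\begin{pmatrix}a_0&0\\ \phi(a_1)&a_0\end{pmatrix}$$
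is a representation, by the proof of Lemma \ref{trunc} with $n=1$ and \cite[Lemma 8.1]{Pa}. So the HLLP forces every such $\phi$ to have a completely contractive lift, which means that the dual operator space $\A_1^*$ is $1$-exact \cite{Oz01}. For the algebras of the polydisc and of the ball in $\mathbb C^d$, this dual is a maximal operator space of dimension $d$. Its exactness constant tends to infinity with $d$ \cite{JP}. Hence for large $d$ the maximal $C^*$-covers of these algebras fail the LLP.
\end{remark}

\section{Beyond gradings of finite type}

For finite-dimensional algebras, Lemma \ref{harnack} can be replaced by Paulsen's theorem \cite[Theorem 9.1]{Pa}: a completely bounded homomorphism $\rho$ into $B(H)$ is made completely contractive by a similarity $s$ with $\|s\|\|s^{-1}\|=\|\rho\|_{cb}$. This $s$ need not lie in a given $C^*$-subalgebra, so we obtain only the LLP.

\begin{theorem}\label{fd}
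A finite-dimensional operator algebra $\A$ has the HLLP if and only if $\Cm(\A)$ has the LLP.
\end{theorem}

\begin{proof}
The ``if'' part is proved as in Theorem \ref{criterion}. Assume the HLLP. By Kirchberg's criterion (\cite{K93}; see \cite[Section 3]{Oz04}), it suffices to lift every u.c.p.\ map $\phi$ from $C$ to the Calkin algebra.

Let $B=C^*(\mathbb F_\infty)$ and let $q:B\to C$ be a unital surjection. By (K), $\phi\circ q$ has a u.c.p.\ lift $\psi:B\to B(\ell^2)$. Write it in Stinespring form, $\psi=U^*\mu(\cdot)U$. Apply Lemma \ref{model} to the inclusion $\A\to C=B/\ker q$, and lift $V$ to a contraction $\widetilde V$.

Fix $t$. By Lemma \ref{model}(b) and Lemma \ref{finite}, with $J=0$ and $E=\A$, the representation $\pi_t$ lifts to homomorphisms $\rho_k:\A\to M_m(B)$ with $\|\rho_k\|_{cb}\le1+1/k$. By Paulsen's theorem and polar decomposition, there are operators $1\le s_k\le1+1/k$ such that $\rho_k'=s_k\mu(\rho_k(\cdot))s_k^{-1}$ are representations. Define completely positive contractions $C\to B(\ell^2)$ by
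$$\psi_k(c)=U^*\mu(\widetilde V)^*\rho_k'(c)\mu(\widetilde V)U.$$
Let $c=w(a_1,\dots,a_l)$ be a $*$-polynomial in elements of $\A$. Since $s_k\to1$,
$$\big\|\psi_k(c)-\psi\big(\widetilde V^*w(\rho_k(a_1),\dots,\rho_k(a_l))\widetilde V\big)\big\|\to0.$$
The second term has image $\phi(V^*\pi_t(c)V)$ in the Calkin algebra. So $\phi(V^*\pi_t(\cdot)V)$ is liftable, by (A). Letting $t\to0$ and using (A) again, we see that $\phi$ is liftable.
\end{proof}

The last result shows that the equivalence fails when $\A_0$ is allowed to be infinite-dimensional. It also shows that adjoints cannot be admitted in \eqref{R}.

\begin{theorem}\label{counter}
The algebra $\A=A(\mathbb D)\otimes_{\min}C^*(\mathbb F_2)$ has the HLLP, but $\Cm(\A)$ fails the LLP. The universal unital $C^*$-algebra of two contractions with $xy=yx$ and $xy^*=y^*x$ also fails the LLP.
\end{theorem}

\begin{proof}
Let $D=C^*(\mathbb F_2)$ and let $Q$ be the universal unital $C^*$-algebra of one contraction $x$. By the dilation theorem of Sz.-Nagy there is a u.c.p.\ map $\Phi:C(\mathbb T)\to Q$ with $\Phi(z^k)=x^k$ for $k\ge0$. The u.c.p.\ map
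$$\Phi\otimes\mathrm{id}:C(\mathbb T)\otimes D\to Q\otimes_{\max}D$$
restricts to a representation $j$ of $\A$, whose range generates $Q\otimes_{\max}D$.

Let $\pi$ be any representation of $\A$. Its restriction to $D$ is a $*$-homomorphism, and $\pi(z\otimes1)$ is a contraction commuting with $\pi(D)$. So $\pi=\tilde\pi\circ j$ for a $*$-homomorphism $\tilde\pi$ of $Q\otimes_{\max}D$. It follows that $\Cm(\A)=Q\otimes_{\max}D$, and that $\pi$ extends to a u.c.p.\ map on $C(\mathbb T)\otimes D$. This algebra has the LLP, since the LLP is preserved by tensoring with a nuclear algebra \cite{K93}. Hence $\A$ has the HLLP.

Let $\Gamma=\mathbb Z/2*\mathbb Z/3$. The algebra $C^*(\Gamma)$ is generated by two selfadjoint elements, so it is a quotient of $Q$. Since $\Gamma$ contains $\mathbb F_2$, there is an inclusion $D\subset C^*(\Gamma)$ with a conditional expectation onto $D$. By (K) the inclusion lifts to a u.c.p.\ map $D\to Q$. Thus the identity of $D$ factors through $Q$ by u.c.p.\ maps.

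Consequently the identity of $D\otimes_{\max}D=C^*(\mathbb F_2\times\mathbb F_2)$ factors by u.c.p.\ maps through $Q\otimes_{\max}D$, and also through $Q\otimes_{\max}Q$. The latter is the second algebra in the statement. If either had the LLP, so would $C^*(\mathbb F_2\times\mathbb F_2)$, contrary to \cite{Io,Ro}.
\end{proof}

\end{document}
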